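# Nonclassical Open-System Dynamics Certifies System-Environment Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open-system dynamics is called nonclassical if no ensemble of static Hamiltonians reproduces it. This property has been linked to system-environment discord. We show that it certifies distillable entanglement with the environment as actually prepared, at arbitrarily short times and without assuming pure dephasing. For a qubit, this holds under free evolution for every environmental density operator. For larger systems, it holds under free evolution for thermal or nondegenerate environments, and for every environment if one pulse on the system is allowed. We also give a necessary and sufficient test for the existence of a qubit ensemble. Together, these results identify exactly which qubit dynamics can occur without entanglement.

*Introduction.*—A system may lose coherence because it becomes entangled with its surroundings, or because its Hamiltonian varies from run to run. The second mechanism is described by a Hamiltonian ensemble (HE) [1]. Chen, Gneiting, Lo, Chen, and Nori proposed calling a dynamics nonclassical when no HE reproduces it [2]. They argued that an HE exists if the joint state remains free of discord for every environmental state diagonal in a fixed basis. Nonclassicality then certifies only discord, and possibly for an environmental state other than the one in the experiment. They also asked for a simpler equivalent test of nonclassicality.

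Later progress has centered on pure dephasing. There, the ensemble can be reconstructed [3], separability criteria are known [4–6], and separability coincides with zero discord for pure inputs [4,7]. Beyond dephasing, qubit ensembles have been computed for symmetric disorder [8], and immediate entanglement is known in specific models such as quantum Brownian motion [9].

The closest result is due to Lin *et al.* [7], who showed that a pure-dephasing channel which is not mixed unitary certifies entanglement. Their witness cannot detect anything for a qubit, since every unital qubit channel is mixed unitary [10]. They left open whether the absence of an HE certifies entanglement, and what happens beyond pure dephasing.

Here we address both questions for autonomous evolutions. We first determine the form of every evolution that fails to entangle. We then derive an HE from this form, and finally give an exact test for qubits. Complete proofs are in the Supplemental Material.

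*Setting.*—We set $\hbar=1$. The system has finite dimension $d$. The environment has a separable Hilbert space and starts in a density operator
$$R=\sum_n p_nP_n,\qquad p_1>p_2>\dots>0,$$
where $P_n$ projects onto an eigenspace $\mathcal K_n$ of finite dimension $D_n$.

The total Hamiltonian $H$ is time independent, self-adjoint, and bounded below. We assume that vectors in $\mathbb C^d\otimes\mathcal K_n$ have finite mean energy, so that $H_n=P_nHP_n$ is a finite Hermitian matrix. With $U_t=e^{-iHt}$, we call $(H,R)$ a *realization* of the dynamics
$$\Lambda_t(\rho)=\mathrm{Tr}_E\,\rho_T(t),\qquad \rho_T(t)=U_t(\rho\otimes R)U_t^\dagger .$$

The dynamics is an HE if, for some probability measure $\mu$ on system Hamiltonians,
$$\Lambda_t(\rho)=\int\mu(dh)\,e^{-iht}\rho\, e^{iht}\qquad(t\ge0).\tag{1}$$
The HE is *discrete* if it has countably many members.

We use the following weak consequence of separability.

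**(P)** After projection onto any two-dimensional subspace of the system, the joint state has a positive partial transpose.

A state that violates (P) can be projected locally onto an entangled two-qubit state, and is therefore distillable [11]. A realization *entangles immediately* if, for every $\epsilon>0$, some pure input violates (P) at some time $t<\epsilon$. It does so *with one pulse* if the same holds with $U_t$ replaced by $U_s(g\otimes\mathbb 1)U_t$, for some system unitary $g$ and some $0\le s,t<\epsilon$.

*Evolutions without entanglement.*—Our first result shows that discord and distillable entanglement appear together once all inputs are considered.

**Theorem 1.** *If a realization does not entangle immediately, then for all times and all inputs*
$$\rho_T(t)=\sum_j q_j\,u_j(t)\rho\, u_j(t)^\dagger\otimes|f_j(t)\rangle\langle f_j(t)|.\tag{2}$$
*Here the $q_j$ are the nonzero eigenvalues of $R$ with multiplicity, the $u_j(t)$ are unitary, and the $f_j(t)$ are orthonormal. None of them depends on $\rho$. Moreover,*
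$$\Lambda_t(\rho)=\sum_n p_n\,\mathrm{Tr}_{\mathcal K_n}\!\left[e^{-iH_nt}(\rho\otimes P_n)e^{iH_nt}\right].\tag{3}$$

The idea is as follows. Under (P), the largest eigenvalues of the environment cannot decrease in sum. Any system-dependent transition out of $\mathcal K_1$ lowers this sum on average over inputs, so such transitions are absent. Induction and analyticity in time reduce the problem to the finite blocks $H_n$. Within a block, (P) forces a controlled unitary.

Two witnesses follow for all $d$ and $R$. First, every realization entangles immediately if $\Lambda_t$ fails to be mixed unitary at even one time. For autonomous evolutions, this removes the restriction to pure dephasing in Ref. [7]. The entanglement need not be present at that particular time, as a complete swap with the environment shows.

Second, Eq. (3) is a uniformly convergent sum of trigonometric polynomials. It therefore returns arbitrarily close to the identity at arbitrarily late times, and any permanent loss of coherence certifies entanglement.

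*Nonclassicality certifies entanglement.*—Equation (2) is not yet an HE, because the $u_j(t)$ need not form one-parameter groups. For example, $H=\sigma_z\otimes\sigma_z+\mathbb 1\otimes\sigma_x$ with $R=\mathbb 1/2$ never entangles. Its conditional phases $\pm\theta(t)$ obey $\cos\theta=\cos^2(\sqrt2\,t)$ and are not linear in time. An HE emerges only after averaging.

**Theorem 2.** *Suppose that $\Lambda_t$ is not a discrete HE, and let $(H,R)$ be any realization.*

*(a) If $d=2$, the realization entangles immediately.*

*(b) The same holds for any $d$ if $\mathrm{Tr}_SH_n\propto P_n$ for every $n$.*

*(c) For any $d$ and any $R$, the realization entangles immediately with one pulse.*

Case (b) includes every $R$ whose nonzero eigenvalues are simple. It also includes every Gibbs state $R\propto e^{-\beta H_E}$ with $\beta>0$, under the convention that the interaction has zero partial trace over the system. Applied to each environmental basis state, (b) recovers the theorem of Ref. [2] within our setting.

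Theorem 2 has a converse. The construction of Ref. [2] realizes a discrete HE $\{(q_j,h_j)\}$ by $H=\sum_jh_j\otimes|j\rangle\langle j|$ and $R=\sum_jq_j|j\rangle\langle j|$, where each $h_j$ is shifted to be positive. This realization never entangles, with or without pulses. Hence *a qubit dynamics has an entanglement-free realization if and only if it is a discrete HE.* The same equivalence holds in every dimension if the realization must also remain unentangled with one pulse. No witness based on the free qubit dynamics alone can detect more.

For a continuous ensemble, that construction needs non-normalizable states $|j\rangle$ and gives no density operator $R$. Thus the Ohmic dephasing factor $(1+\omega_c^2t^2)^{-2}$, which is classical in the sense of Ref. [2], still requires entanglement in every realization considered here.

*An exact test for qubits.*—An HE is unital, so let the dynamics act on Bloch vectors by a real matrix $M(t)$. Define a scalar $r$, a vector $\vec a$, and a symmetric matrix $N$ by
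$$r=\tfrac12(3-\mathrm{Tr}M),\qquad \vec a\times\vec v=\tfrac12(M-M^T)\vec v,\qquad N=(r-1)\mathbb 1+\tfrac12(M+M^T).$$

**Theorem 3.** *A unital qubit dynamics is an HE if and only if there are finite real measures $w,\vec m,\Gamma$ on $(0,\infty)$ such that*
$$r=\!\int(1-\cos\omega t)\,w(d\omega),\quad \vec a=\!\int\sin\omega t\;\vec m(d\omega),\quad N=\!\int(1-\cos\omega t)\,\Gamma(d\omega),\tag{4}$$
*and*
$$\begin{pmatrix}w&\vec m^{\,T}\\ \vec m&\Gamma\end{pmatrix}\ge0,\qquad \int w(d\omega)\le1.\tag{5}$$
*A discrete HE exists if and only if, in addition, $w$ is purely atomic.*

Fourier inversion determines these measures uniquely. The test is therefore positivity of a $4\times4$ matrix at each frequency, together with one bound on the total weight.

As an example, couple a qubit to an unpolarized spin through $H=J(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)/2$, with $J>0$. Then
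$$M(t)=\mathrm{diag}(\cos Jt,\ \cos Jt,\ \cos^2Jt).$$
This dynamics is periodic and mixed unitary, and each entry has a nonnegative Fourier transform. Nevertheless,
$$N_{zz}=(1-\cos Jt)-\tfrac14(1-\cos2Jt),$$
so $\Gamma_{zz}$ has weight $-1/4$ at $\omega=2J$. No HE exists, and every realization of this $M(t)$ entangles immediately.

*Conclusions.*—The absence of a Hamiltonian ensemble certifies distillable entanglement, and for qubits the criterion is now exact and explicit.

One case remains open: we have not proved that the pulse in Theorem 2(c) can be omitted when $d\ge3$ and the degenerate state $R$ falls outside (b). Theorem 1 still applies there. Our results also give no lower bound on the amount of entanglement. They do not cover external driving, or thermal states of infinite baths that are not density operators.

---

# Supplemental Material

Identity factors are suppressed, $\psi$ also denotes $|\psi\rangle\langle\psi|$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Condition (P) is preserved under $\rho\mapsto F\rho F^\dagger$ for any bounded environmental operator $F$.

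## I. AN EIGENVALUE BOUND

Let $S_D(A)$ be the sum of the $D$ largest eigenvalues of $A$, and let $\rho_E=\mathrm{Tr}_S\rho$. We show that if $\rho$ obeys (P) and $\rho\ge p\Pi$ for a projector $\Pi$ of rank $D$, then
$$S_D(\rho_E)\ge pD.\tag{S1}$$
This is a case of Hiroshima's majorization theorem [13]. We give a proof valid in infinite dimension.

*Proof.* With the system operators $J_{kl}=|k\rangle\langle l|-|l\rangle\langle k|$,
$$\mathbb 1\otimes\rho_E-\rho=\sum_{k<l}J_{kl}\,\rho^{T_S}J_{kl}^\dagger .$$
Each term is positive by (P), which gives the reduction inequality $\rho\le\mathbb 1\otimes\rho_E$ [12]. Hence $p\,\Pi(\rho_E+\eta)^{-1}\Pi\le\Pi$ for all $\eta>0$.

Put $\Omega=\mathrm{Tr}_S\Pi$, so that $p\Omega\le\rho_E$. For the nonzero eigenvalues $\lambda_i$ of $\rho_E$, define $x_i=p\langle i|\Omega|i\rangle/\lambda_i\in[0,1]$. Taking the trace and letting $\eta\to0$ gives $\sum_ix_i\le D$. Therefore $pD=\sum_i\lambda_ix_i\le S_D(\rho_E)$. ∎

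## II. EVOLUTION OF THE ENVIRONMENTAL EIGENSPACES

We show that if the realization does not entangle immediately, then for every $n$ and $t$,
$$U_t(\mathbb C^d\otimes\mathcal K_n)=\mathbb C^d\otimes\mathcal K_n(t)\tag{S2}$$
for some subspace $\mathcal K_n(t)$.

*Proof.* **Short times, $n=1$.** Write $R=pP+R'$, where $P=P_1$ has rank $D$ and $\|R'\|<p$. Put $U=U_t$ and $V=UP$. All estimates below refer to $t\to0$ and are uniform in the pure input $\psi$. Strong continuity and compactness give, in operator norm,
$$V\to P,\qquad UR'^{1/2}\to R'^{1/2},\qquad\rho_E\to R .$$

Let $Q$ project onto the range of $\mathrm{Tr}_SV$. For small $t$ it has rank $D$, and $Q\to P$. Define
$$L=Q^\perp V,\qquad\delta=\|L\|_2 .$$
Then $\mathrm{Tr}_SL=0$ and $LP=L$. We must show that $\delta=0$.

Put $Y=QUR'^{1/2}$. Since $V^\dagger UR'^{1/2}=PR'^{1/2}=0$ and $V=QV+L$, we have $V^\dagger Y=-L^\dagger UR'^{1/2}$. Because $V^\dagger=Q+o(1)$, this gives
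$$Y=-L^\dagger R'^{1/2}+o(\delta).$$
All error terms here have bounded rank, so the choice of norm is immaterial.

The joint state is $\rho_T=pV\psi V^\dagger+U(\psi\otimes R')U^\dagger$. With $L_\psi=\langle\psi|L|\psi\rangle$, we obtain
$$\mathrm{Tr}\,Q\rho_E=pD-p\,\mathrm{Tr}(\psi L^\dagger L)+\mathrm{Tr}(\psi R'LL^\dagger)+o(\delta^2),\tag{S3}$$
$$\Xi:=Q^\perp\rho_EQ=\mathrm{Tr}_S\!\left[pL\psi V^\dagger Q+Q^\perp UR'^{1/2}\psi Y^\dagger\right]=(p-R')L_\psi+o(\delta).\tag{S4}$$

Let $\lambda$ be the least eigenvalue of $Q\rho_EQ$ on the range of $Q$, and set $\Delta=\lambda-Q^\perp\rho_EQ^\perp$. Then $\Delta\to p-R'$, so $\Delta$ is positive and invertible for small $t$. Completing a square gives $\Xi+\Xi^\dagger\le\Xi^\dagger\Delta^{-1}\Xi+Q^\perp\Delta Q^\perp$. Hence
$$\rho_E\le\left(Q\rho_EQ+\Xi^\dagger\Delta^{-1}\Xi\right)+\lambda Q^\perp .$$
The bracket is supported on the range of $Q$ and is at least $\lambda$ there. Together with Eqs. (S1) and (S4), this yields
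$$pD\le S_D(\rho_E)\le\mathrm{Tr}\,Q\rho_E+\mathrm{Tr}\,L_\psi^\dagger(p-R')L_\psi+o(\delta^2).\tag{S5}$$

Now average over Haar-random $\psi$. Put $L'=(p-R')^{1/2}L$, which also has zero partial trace over the system. The standard second-moment formula gives
$$\overline{\psi}=\frac{\mathbb 1}{d},\qquad\overline{\|\langle\psi|L'|\psi\rangle\|_2^2}=\frac{\|L'\|_2^2}{d(d+1)} .$$
Equations (S3) and (S5) then imply
$$0\le-\frac{\|L'\|_2^2}{d+1}+o(\delta^2)\le-\frac{p-\|R'\|}{d+1}\,\delta^2+o(\delta^2).$$
Thus $\delta=0$ for all sufficiently small $t$. Counting dimensions gives Eq. (S2) for $n=1$.

**Short times, all $n$.** By unitarity, $U$ maps $\mathbb C^d\otimes\mathcal K_1^\perp$ onto $\mathbb C^d\otimes\mathcal K_1(t)^\perp$. Projecting with $Q^\perp$ shows that $U(\psi\otimes R')U^\dagger$ obeys (P). The argument above did not use normalization, so it applies to $R'$. By induction, Eq. (S2) holds for each $n$ on some interval $[0,\epsilon_n)$.

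**All times.** We use analyticity as in Ref. [14]. Equation (S2) says that the environmental vectors $\langle\phi|U_t|\psi\otimes e\rangle$, with $\phi,\psi\in\mathbb C^d$ and $e\in\mathcal K_n$, span at most $D_n$ dimensions. Equivalently, all minors of order $D_n+1$ formed from their components vanish.

These minors are polynomials in matrix elements of $U_t$. Since $H$ is bounded below, they are holomorphic for $\mathrm{Im}\,t<0$ and continuous up to the real axis. They vanish on an interval, and hence identically by Schwarz reflection. ∎

## III. REDUCTION TO FINITE BLOCKS

We show that Eq. (S2) implies
$$U_t\big|_{\mathbb C^d\otimes\mathcal K_n}=(\mathbb 1\otimes W_n(t))\,e^{-iH_nt},\tag{S6}$$
where $W_n(t):\mathcal K_n\to\mathcal K_n(t)$ is unitary.

*Proof.* Write the left side as $V_t=(\mathbb 1\otimes W_t)C_t$. Here $W_t:\mathcal K_n\to\mathcal K_n(t)$ is any unitary, $C_t$ is unitary on $\mathbb C^d\otimes\mathcal K_n$, and we take $C_0=\mathbb 1$. The group law gives
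$$T_s:=V_0^\dagger V_s=V_t^\dagger V_{t+s}=C_t^\dagger(\mathbb 1\otimes W_t^\dagger W_{t+s})C_{t+s}.$$
Finite mean energy implies $T_s=\mathbb 1-isH_n+o(s)$. For small $s$, $T_s$ is therefore invertible, and its unitary polar factor $G_s$ has the same expansion.

Let $\mathcal L$ be the compact group of unitaries acting only on $\mathcal K_n$. Taking polar factors above gives $C_{t+s}\in\mathcal L\,C_tG_s$. Iterating, $C_t\in\mathcal L\,(G_{t/k})^k$ for all large $k$. Since $(G_{t/k})^k\to e^{-iH_nt}$, compactness gives $C_t\in\mathcal L\,e^{-iH_nt}$. ∎

## IV. CONTROLLED FORM OF THE BLOCKS

Let $C$ be a unitary on $\mathbb C^d\otimes\mathcal K$, with $\mathcal K$ finite dimensional and $\|C-\mathbb 1\|<1$. We show that if $C(\psi\otimes\mathbb 1)C^\dagger$ obeys (P) for all $\psi$, then
$$C=\sum_ju_j\otimes|f_j\rangle\langle e_j|,\tag{S7}$$
with unitaries $u_j$ and orthonormal bases $\{e_j\}$ and $\{f_j\}$. The first step follows the treatment of low-rank states in Ref. [15].

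*Proof.* Fix a unit vector $\chi$ and put $A_{\phi\psi}=\langle\phi|C|\psi\rangle$. For $\psi$ in a small ball around $\chi$, the matrix $A_{\chi\psi}$ is invertible. Define $Z=A_{\chi\psi}^{-1}A_{\phi\psi}$.

Take a unit vector $\phi\perp\chi$. Project the system onto $\mathrm{span}\{\chi,\phi\}$, apply $A_{\chi\psi}^{-1}$ to the environment, and partially transpose. Condition (P) gives
$$\begin{pmatrix}\mathbb 1&Z\\ Z^\dagger&ZZ^\dagger\end{pmatrix}\ge0 .$$
Thus $ZZ^\dagger-Z^\dagger Z\ge0$. This difference is traceless, so $Z$ is normal. A general $\phi$ only rescales $Z$ and adds a scalar, so $Z$ is normal for every $\phi$.

The matrix $Z$ is holomorphic in $z=(\bar\phi,\psi)$. The commutator $[Z(z),Z(z')^\dagger]$ is holomorphic in $z$, antiholomorphic in $z'$, and zero at $z=z'$. It therefore vanishes identically, and all $Z(z)$ share an orthonormal eigenbasis $\{e_j\}$.

It follows that $A_{\phi\psi}e_j\propto A_{\chi\psi}e_j$ for all $\phi$, so $C(\psi\otimes e_j)$ is a product vector. This is a polynomial condition on $\psi$, and it extends from the ball to all $\psi$.

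In a linear space of product vectors, one factor is fixed. It cannot be the system factor: choosing a unit $\psi$ orthogonal to it would give $\langle\psi\otimes e_j|C|\psi\otimes e_j\rangle=0$, contradicting $\|C-\mathbb 1\|<1$. Hence $C(\psi\otimes e_j)=u_j\psi\otimes f_j$. Unitarity of $C$ makes the $u_j$ unitary and the $f_j$ orthonormal. ∎

*Proof of Theorem 1.* The spaces $\mathcal K_n(t)$ are mutually orthogonal, so Eq. (S6) gives Eq. (3). Projecting onto $\mathcal K_n(t)$ shows that $e^{-iH_nt}(\psi\otimes P_n)e^{iH_nt}$ obeys (P) at short times. Thus $e^{-iH_nt}$ has the form (S7) at short times.

At each such time, the operators
$$\mathrm{Tr}_S\!\left[Ye^{iH_nt}Xe^{-iH_nt}\right],\tag{S8}$$
with $X,Y$ ranging over system operators, commute with one another. By analyticity, they commute at each real $t$. The family is closed under adjoints and so has a common orthonormal eigenbasis. In this basis,
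$$e^{iH_nt}Xe^{-iH_nt}=\sum_j\pi_j(X)\otimes|e_j\rangle\langle e_j|.$$
Each $\pi_j$ is a unital $*$-endomorphism of the $d\times d$ matrices, so $\pi_j(X)=u_j^\dagger Xu_j$. The unitary $e^{-iH_nt}\sum_ju_j^\dagger\otimes|e_j\rangle\langle e_j|$ then commutes with every $X$ and acts only on $\mathcal K_n$. This proves Eq. (S7) for all $t$. With Eq. (S6), it gives Eq. (2). ∎

## V. EXISTENCE OF THE HAMILTONIAN ENSEMBLE

We prove the contrapositive of Theorem 2. In each case the realization does not entangle immediately, so Theorem 1 applies. It suffices to show that each normalized term of Eq. (3) is a finite HE.

Fix $n$, choose an orthonormal basis $\{\tau_\mu\}$ of traceless Hermitian system operators, and write
$$H_n=\mathbb 1\otimes B_0+B,\qquad B=\sum_{\mu\ge1}\tau_\mu\otimes B_\mu .$$
The expansion of Eq. (S8) is
$$\mathrm{Tr}(YX)+it\sum_{\mu\ge1}\mathrm{Tr}(\tau_\mu[X,Y])B_\mu+O(t^2).$$
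Commutators span the traceless matrices, so the $B_\mu$ with $\mu\ge1$ commute with one another. If they also commute with $B_0$, then $H_n=\sum_jh_j\otimes|j\rangle\langle j|$, and the block is a finite HE.

*Proof of (b).* Here $B_0$ is a scalar, so the last observation applies. ∎

*Proof of (c).* Suppose that (P) holds for all pulses and all small $s,t$. By Eq. (S6), the pulsed evolution on block $n$ equals
$$C=e^{-isg^\dagger H_ng}\,e^{-itH_n}$$
up to local unitaries on the output. For small $s,t$, Eq. (S7) applies and gives $\mathrm{Tr}_S(CXC^\dagger)=(\mathrm{Tr}X)\mathbb 1$.

Put $X_t=e^{-itH_n}Xe^{itH_n}$ and $g^\dagger\tau_\mu g=\sum_\nu O_{\mu\nu}(g)\tau_\nu$. Differentiate at $s=0$. The term with $B_0$ drops out because $\mathrm{Tr}_SX_t$ is a scalar, leaving
$$\sum_{\mu,\nu\ge1}O_{\mu\nu}(g)\,[B_\mu,\mathrm{Tr}_S(\tau_\nu X_t)]=0 .$$
The adjoint representation of $SU(d)$ is irreducible, so the functions $O_{\mu\nu}$ are linearly independent. Every commutator in the sum therefore vanishes.

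The $t^2$ coefficient of $\mathrm{Tr}_S(\tau_\nu X_t)$ is proportional to $\sum_{\kappa\ge1}\mathrm{Tr}(\tau_\kappa[X,\tau_\nu])[B_0,B_\kappa]$ plus a polynomial in the commuting $B_\kappa$. Hence $[B_\mu,[B_0,B_\mu]]=0$. Multiplying by $B_0$ and taking the trace gives $\|[B_0,B_\mu]\|_2^2=0$, so the block is a finite HE. ∎

*Proof of (a).* Let a tilde denote the map $X\mapsto\sigma_yX^T\sigma_y=(\mathrm{Tr}X)\mathbb 1-X$, applied to the qubit factor. It preserves adjoints, traces, and Hilbert–Schmidt norms. Also, $\tilde H_n=B_0-B$, and $A+\tilde A$ acts trivially on the qubit for every $A$.

**The tilde preserves the spectral resolution.** Write $H_n=\sum_kE_k\Pi_k$ with $E_1>E_2>\cdots$, and set
$$F(z)=\sum_ke^{zE_k}\tilde\Pi_k .$$
By Eq. (S7), $F(it)$ is unitary for real $t$. Analyticity gives $F(z)F(-z)=\mathbb 1$ for all $z$. The constant term of this identity is
$$\sum_k\tilde\Pi_k^2=\mathbb 1.\tag{S9}$$
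For real $z$, $F(z)$ is Hermitian, invertible, and continuous, with $F(0)=\mathbb 1$. It is therefore positive.

Suppose that $\tilde\Pi_1,\dots,\tilde\Pi_{k-1}$ are projectors. By Eq. (S9), the range of each is annihilated by all the other $\tilde\Pi_l$. Compressing $F(z)$ to the complement of these ranges gives $\sum_{l\ge k}e^{zE_l}\tilde\Pi_l\ge0$. Letting $z\to\infty$ gives $\tilde\Pi_k\ge0$, while Eq. (S9) gives $\tilde\Pi_k\le\mathbb 1$. Since
$$\mathrm{Tr}(\tilde\Pi_k-\tilde\Pi_k^2)=\mathrm{Tr}(\Pi_k-\Pi_k^2)=0,$$
$\tilde\Pi_k$ is a projector. By induction, the $\tilde\Pi_k$ are the spectral projectors of $\tilde H_n$.

**The block splits into dephasing models.** The tilde now commutes with taking resolvents of $H_n$. For large $|z|$, the operator
$$(z-B_0-B)^{-1}+(z-B_0+B)^{-1}=2\left[z-B_0-B(z-B_0)^{-1}B\right]^{-1}$$
therefore acts trivially on the qubit. Expanding in $1/z$ shows that the same is true of $BB_0^kB$ for all $k\ge0$.

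Diagonalize the commuting $B_\mu$ to write $B=\sum_a(\vec h_a\cdot\vec\sigma)\otimes|a\rangle\langle a|$. The Pauli product rule then gives
$$(\vec h_a\times\vec h_b)\,\langle a|B_0^k|b\rangle=0\qquad(k\ge0).\tag{S10}$$

For each axis $\ell$, let $\mathcal K_\ell$ be spanned by the vectors $B_0^k|a\rangle$ with $0\ne\vec h_a\in\ell$. These spaces are invariant under $B_0$ and, by Eq. (S10), mutually orthogonal. On $\mathcal K_\ell$, the interaction is $(\vec n_\ell\cdot\vec\sigma)\otimes B_\ell$, where $\vec n_\ell$ is a unit vector along $\ell$ and $B_\ell$ preserves $\mathcal K_\ell$. On the remaining complement, the interaction vanishes and the qubit does not evolve.

**Each dephasing model is an HE.** The environment is maximally mixed on $\mathcal K_\ell$. Let $\Pi_x^\pm$ be the spectral projectors of $B_0\pm B_\ell$ there. The dephasing factor is
$$\frac{\mathrm{Tr}\left[e^{-i(B_0+B_\ell)t}e^{i(B_0-B_\ell)t}\right]}{\dim\mathcal K_\ell}=\sum_{x,y}\frac{\mathrm{Tr}(\Pi_x^+\Pi_y^-)}{\dim\mathcal K_\ell}\,e^{-i(x-y)t}.$$
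The coefficients are nonnegative and sum to one. They define a finite HE with members $(x-y)\,\vec n_\ell\cdot\vec\sigma/2$. ∎

## VI. THE QUBIT TEST

*Proof of Theorem 3.* The Hamiltonian $\omega\,\vec n\cdot\vec\sigma/2$, with $\omega>0$ and $|\vec n|=1$, gives
$$r=1-\cos\omega t,\qquad\vec a=\vec n\sin\omega t,\qquad N=\vec n\vec n^{\,T}(1-\cos\omega t).$$
A scalar Hamiltonian gives zero for all three. An HE therefore satisfies Eq. (4). Its matrix measure in Eq. (5) is an average of the positive matrices $(1,\vec n)(1,\vec n)^T$, and $\int w(d\omega)$ is the probability of a nonscalar member. This proves necessity. If the HE is discrete, $w$ is atomic.

Conversely, assume Eqs. (4) and (5). Since $\mathrm{Tr}N=r$, uniqueness of Fourier transforms gives $\mathrm{Tr}\,\Gamma=w$. Positivity then implies that $\vec m$ and $\Gamma$ have densities $\vec b(\omega)$ and $\gamma(\omega)$ with respect to $w$. These satisfy
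$$\Sigma:=\gamma-\vec b\,\vec b^{\,T}\ge0,\qquad\mathrm{Tr}\,\Sigma=1-|\vec b|^2 .$$

We need a random unit vector $\vec n$ with mean $\vec b$ and covariance $\Sigma$. This moment problem also underlies the classicality criterion for spin-1 states [16], and it has the following explicit solution.

If $|\vec b|=1$, take $\vec n=\vec b$. Otherwise, diagonalize $\Sigma=\sum_is_i\vec v_i\vec v_i^{\,T}$ and select $i$ with probability $s_i/(1-|\vec b|^2)$. The line $\vec b+x\vec v_i$ meets the unit sphere at $x_-<0<x_+$, where $x_+x_-=|\vec b|^2-1$. Choose between these two points with the probabilities that give $x$ zero mean. Its variance is then $-x_+x_-=1-|\vec b|^2$, so $\vec n$ has the required moments. The diagonalization can be chosen measurably in $\omega$.

Draw $\omega$ according to $w$, draw $\vec n$ as above, and assign the remaining probability to the zero Hamiltonian. This ensemble reproduces $r$, $\vec a$, and $N$, and hence $M(t)$. It uses at most six directions per frequency, so it is discrete whenever $w$ is purely atomic. ∎
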